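\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{fullpage}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Pinning a line by disjoint convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Hadwiger's transversal theorem (\cite{had}) rests on an elementary observation: if a line in the
plane meets several disjoint convex sets, and cannot be moved without missing one of them, then three
of the sets already hold it in place.

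Given a finite family $F$ of compact convex sets in $\RR^d$, let $T(F)$ be the space of its
{\bf transversals}, the lines which meet every member of $F$. One says that $F$ {\bf pins} a line
$\ell$ if $\ell$ is an isolated point of $T(F)$. The pinning is {\bf minimal} if no proper
subfamily pins $\ell$.

In space there is no Helly theorem for transversals, even for disjoint translates of a convex
body, as shown by Holmsen and Matou\v{s}ek (\cite{hm}). A bound for the size of minimal pinnings is a
local substitute for such a theorem, and bounds are known for several special shapes:

1) $2d-1$ for disjoint balls in $\RR^d$, by the work of Cheong, Goaoc, Holmsen and Petitjean
(\cite{cghp}) and of Borcea, Goaoc and Petitjean (\cite{bgp}).

2) $12$ for balls in $\RR^3$ no two of which are externally tangent on $\ell$, by Goaoc, K\"onig and
Petitjean (\cite{gkp}), who also extended their result to semialgebraic ovaloids.

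3) $8$ for polytopes in $\RR^3$ having no facet coplanar with $\ell$, and $6$ if these are moreover
disjoint, by Aronov, Cheong, Goaoc and Rote (\cite{acgr}). The same authors showed that there is no
bound for arbitrary overlapping polytopes.

Cheong, Goaoc and Holmsen asked in the final section of \cite{cgh} whether the size of minimal
pinnings by disjoint convex sets is bounded by a function of $d$. In \cite{acgr} it is noted that
no example of size larger than six was known in $\RR^3$.

We answer this question in every dimension. The answer in $\RR^3$ depends on the difference
between being isolated and being unable to move. Let us say that $F$ {\bf locks} $\ell$ if $\{\ell\}$
is a connected component of $T(F)$. Pinning implies locking, and for semialgebraic sets the two
notions coincide.

Our main result (see theorem \ref{eight}) is that a line which is locked by a family of disjoint compact
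convex sets in $\RR^3$ is locked by at most eight of them. The sets are otherwise arbitrary: they may be
non smooth, have empty interior, or touch the line along a segment.

It follows (see corollary \ref{tame}) that a minimal pinning by disjoint semialgebraic, or subanalytic,
compact convex sets in $\RR^3$ has at most eight members. The number eight is attained, already by
strictly convex bodies (see proposition \ref{sharp}).

Our second result (see theorem \ref{smooth}) is that the question, as it was posed, has a negative answer:
for every $N\geq 4$ there is a minimal pinning by $N$ disjoint convex bodies in $\RR^3$ with
$C^\infty$ boundary of positive Gaussian curvature. In particular the bound five for disjoint
smooth strictly convex sets, announced in the abstract \cite{goaoc}, does not hold in that generality.

In the final section we show (see theorem \ref{high}) that for $d\geq4$ there is no bound for either
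notion, even for disjoint polytopes each of which touches the line in a single point.

\section{Notation and preliminaries}

We write the points of $\RR^d$ as $(x,z)$, with $x\in\RR^{d-1}$, and call $z$ the height. The line
$\ell$ is always the axis $x=0$. A non horizontal line is the graph of an affine function
$$\la(z)=u+zv,\qquad u,v\in\RR^{d-1},$$
and $\ell$ corresponds to $(u,v)=(0,0)$.

\begin{rem}\label{local}
Locking, like pinning, depends only on the transversals near $\ell$. Indeed $T(F)$ is compact, and in a
compact connected metric space with more than one point, every point lies in arbitrarily small
connected subsets with more than one point.
\end{rem}

We shall repeatedly use that a compact metric space is connected if it maps continuously, with
connected fibres, onto an interval.

\subsection{Stresses}\label{setup}

Let now $d=3$, and let $F=\{K_1,\dots,K_N\}$ be a family of compact convex sets such that the
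intersections $K_i\cap\ell=\{0\}\times I_i$ are non empty and pairwise disjoint. We number the sets so that
$I_1<I_2<\dots<I_N$, and identify a subfamily $G$ with its set of indices.

Intersecting the $K_i$ with a cylinder $|x|\leq\delta$ does not change the transversals near $\ell$ of any
subfamily. Taking $\delta$ small, we may and shall assume that
\begin{equation}\label{order}
\text{for } i<j, \text{ every point of } K_i \text{ is lower than every point of } K_j .
\end{equation}
Then no transversal of two of the sets is horizontal.

Let $C_i\subset\RR^2$ be the closed convex cone generated by $\{x\mid (x,z)\in K_i\}$, and let
$$C_i^\vee:=\{n\in\RR^2\mid n\cdot x\geq0 \text{ for all } x\in C_i\}.$$
Being closed convex cones in the plane, the $C_i$ are polyhedra.

\begin{defin}
A {\bf relation} on $G$ is a tuple $n=(n_i)_{i\in G}$ of vectors of $\RR^2$ with $\sum n_i=0$,
of which exactly two or three are non zero. It is a {\bf stress} if $n_i\in C_i^\vee$ for all $i$. For a
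stress $n$ we set
$$Z_n:=\Big\{\sum_i z_in_i\ \Big|\ z_i\in I_i\Big\},\qquad
W_n:=\{v\in\RR^2\mid w\cdot v<0\text{ for all }w\in Z_n\}.$$
\end{defin}

The set $Z_n$ is compact and convex. Hence $W_n$ is an open convex cone, which is non empty if $0\notin Z_n$.

\begin{lem}\label{sep}
Let $P_i\subset\RR^2$, $i\in G$, be non empty convex sets, which are all compact or all polyhedra. Then
$\bigcap P_i=\emptyset$ if and only if there is a relation $n$ on $G$ such that
$$\sum_i n_i\cdot p_i>0\quad\text{for every choice of points } p_i\in P_i .$$
\end{lem}

\begin{proof}
The condition is clearly sufficient. Conversely, by Helly's theorem two or three of the sets have empty
intersection. Their product is then strictly separated from the diagonal by a linear form, which
necessarily vanishes on the diagonal.
\end{proof}

\begin{defin}
The family $F$ is {\bf flat} if there are a vector $\nu\neq0$ and indices $i<j$ and $k<l$ (the two pairs
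may overlap) such that
$$\nu\in C_i^\vee,\quad -\nu\in C_j^\vee,\quad -\nu\in C_k^\vee,\quad \nu\in C_l^\vee .$$
\end{defin}

\begin{lem}\label{nonflat}
Assume that $F$ is not flat. Then

1) for fixed $\nu\neq0$, the sets $Z_n$ of all the stresses of the form $n_i=c_i\nu$ lie in one and the same
open half line $\pm\RR_{>0}\,\nu$;

2) $0\notin Z_n$ for every stress $n$.
\end{lem}

\begin{proof}
1): let $z_i\in I_i$, and recall that $\sum c_i=0$. If all the negative $c_i$ precede all the positive ones, then
$\sum c_iz_i>0$. So $\sum c_iz_i\leq0$ gives indices $i<j$ with $c_i>0>c_j$. Likewise $\sum c_iz_i\geq0$
gives $k<l$ with $c_k<0<c_l$. If both inequalities occurred, for the same or for different stresses, $F$ would be flat.

2): by 1) we may assume that the entries are not all parallel. Then there are three non zero entries,
with indices $i<j<k$, the vectors $n_i,n_k$ are independent, and the points of $Z_n$ are
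\begin{equation}\label{w}
w=(z_k-z_j)\,n_k-(z_j-z_i)\,n_i\neq0 .
\end{equation}
\end{proof}

\subsection{Admissible directions}

\begin{defin}
A {\bf first order transversal} of $G$ with direction $e\in S^1$ is an affine function $\la(z)=u+ze$,
together with heights $z_i\in I_i$ such that $\la(z_i)\in C_i$ for all $i\in G$. If one exists, we say
that $e$ is {\bf admissible}. The set of admissible directions is denoted by $A_G$.
\end{defin}

Thus $e\in A_G$ means that the polyhedra $C_i-I_ie$ have a common point. A linear form which is bounded
below on $C_i$ belongs to $C_i^\vee$, so lemma \ref{sep} gives
\begin{equation}\label{AG}
A_G=S^1\setminus\bigcup_{n \text{ a stress on } G}W_n .
\end{equation}
In particular $A_G$ is closed.

\begin{lem}\label{extreme}
Assume that $F$ is not flat. Then

1) if $A_G$ has empty interior, then $\bigcap_{i\in G}C_i=\{0\}$;

2) the non empty subfamilies $G$ with $A_G=S^1$ form the nerve of a family of compact convex polyhedra in the plane.
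\end{lem}

\begin{proof}
1): let $u\neq0$ lie in all the $C_i$, $i\in G$. For a stress on $G$ the numbers $n_i\cdot u$ are non negative with sum
zero, hence all the $n_i$ are multiples of a fixed vector $\nu\perp u$. By lemma \ref{nonflat} all the cones $W_n$
are then the same half plane, and $A_G$ contains a half circle.

2): since every $W_n$ is non empty, $A_G=S^1$ if and only if $G$ carries no stress. Choose one stress on each
$G$ which carries some, and choose points $t_i^0$ in the relative interior of $C_i$. For a stress $n$ we have
$\sum n_i\cdot t_i^0\geq0$. If equality holds, each $n_i$ vanishes on $C_i$, and $-n$ is a stress too.
Hence for a general $(t_i)$ near $(t_i^0)$, after changing the sign of some of the chosen stresses, all of them satisfy
$\sum n_i\cdot t_i>0$.

By lemma \ref{sep} the polyhedra $C_i+t_i$, $i\in G$, now have empty intersection exactly when $G$ carries a stress.
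It suffices to intersect them with a large square.
\end{proof}

\section{Locking a line in three-space}

We can now state the main result.

\begin{theo}\label{eight}
Let $F$ be a finite family of compact convex sets in $\RR^3$ whose intersections with a line $\ell$ are non empty
and pairwise disjoint. If $F$ locks $\ell$, then some subfamily with at most eight members locks $\ell$.
\end{theo}

\begin{cor}\label{tame}
A minimal pinning of a line by disjoint compact convex semialgebraic sets in $\RR^3$ has at most eight members.
The same holds for sets definable in any o-minimal expansion of the real field, in particular for compact
subanalytic sets.
\end{cor}

\begin{proof}
For every subfamily $G$ the space $T(G)$ is definable, hence has finitely many connected components. A component
consisting of one point is therefore an isolated point.
\end{proof}

The proof of the theorem has three parts, and we keep the conventions of \ref{setup} throughout.
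In part I we settle the flat case. In part II we find arbitrarily small closed curves around $0$ in the
$v$-plane which are avoided by the transversals of $F$, and show that eight sets suffice for each curve.
In part III we let the curves shrink to the origin.

\medskip
{\em Proof of theorem \ref{eight}, part I.}

Assume that $F$ is flat, and let $\la$ be a transversal of $K_i,K_j,K_k,K_l$. By \eqref{order}, the affine function
$\nu\cdot\la(z)$ passes from a value $\geq0$ to a value $\leq0$, and also from a value $\leq0$ to a value $\geq0$.
Hence it is identically zero. So at most four sets force all transversals into the plane $\Pi=\{\nu\cdot x=0\}$.

Write the non horizontal lines of $\Pi$ as $y=a+sz$. For fixed slope $s$, the values of $a$ for which the line meets a given
$K_p$ form an interval. By Helly's theorem on $\RR$, the set of slopes of the transversals of $F$ is therefore
$\bigcap_{p<q}S_{pq}$, where $S_{pq}$ is the set of slopes of the lines joining $K_p\cap\Pi$ to $K_q\cap\Pi$. Each
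$S_{pq}$ is a compact interval containing $0$.

It follows that $T(F)$ is connected, hence $T(F)=\{\ell\}$. So one $S_{pq}$ contains no positive number, and one
contains no negative number. Adding these two pairs, we obtain at most eight sets all of whose transversals
are lines $y=a$ of $\Pi$.

If some $a\neq0$ occurred, each of these sets would contain a segment joining the lines $y=0$ and $y=a$. Then
$y=a/2+sz$ would be a transversal for all small $s$, a contradiction. Hence these sets pin $\ell$. \qed

\medskip
For the rest of this section we assume that $F$ is not flat. The geometric reason for the existence of a bound is the following.

\begin{prop}\label{two}
For every $G$, the set $A_G$ has at most two connected components.
\end{prop}

To prove it we describe directions by angles. We call $\theta$ a {\bf wall} of the index $i$ if $C_i$ is contained
in the closed half plane of the vectors with argument in $[\theta,\theta+\pi]$. A first order transversal $u+ze$ is
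{\bf positive} if $\det(u,e)>0$, and {\bf negative} if $\det(u,e)<0$. A reflection of the plane exchanges the two notions.

\begin{lem}\label{descent}
Assume that $G$ has a positive first order transversal with direction $\vp$. Let $\theta$ be a wall of $p\in G$ and
$\theta'$ a wall of $q\in G$, with
$$\theta<\vp<\theta'<\theta+\pi .$$
Then $q<p$.
\end{lem}

\begin{proof}
As $z$ increases, the argument of $\la(z)$ increases strictly from $\vp-\pi$ to $\vp$. The argument of $\la(z_p)$ must lie in
$[\theta,\vp)$, and that of $\la(z_q)$ in $(\vp-\pi,\theta'-\pi]$. Since $\theta'-\pi<\theta$, we get $z_q<z_p$.
\end{proof}

\begin{lem}\label{gap}
Let $\la,\la'$ be first order transversals of $G$ with directions $\vp<\vp'<\vp+\pi$, and assume that some direction in
$(\vp,\vp')$ is not admissible. Then $\la,\la'$ are both positive or both negative.

If they are positive, there are indices $i<j$ in $G$ and angles $\vp<a<b<\vp'$ such that $a$ is a wall of $i$ and $b+\pi$ is a wall of $j$.
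\end{lem}

\begin{proof}
Let $e,e'$ be the unit vectors with arguments $\vp,\vp'$. By \eqref{AG} some $W_n$ meets the open sector between $e$ and $e'$.
Since it contains neither $e$ nor $e'$, it lies in this sector. In particular it is not a half plane, so by lemma \ref{nonflat}
the entries of $n$ are not all parallel. Let $i<j<k$ be the indices of the non zero entries. By \eqref{w}, $W_n$ contains the open sector
$$V:=\{v\mid n_i\cdot v>0>n_k\cdot v\}$$
(these sectors appear in the description of pinning patterns in \cite{cgh}).

Let $a,c\in[\vp,\vp']$ be the arguments of the edges of $V$ on which $n_i$, respectively $n_k$, vanishes. Then
$n_j=-n_i-n_k$ vanishes on a ray whose argument $b$ is strictly between $a$ and $c$.

Assume first that $a<c$. Then $a$, $b+\pi$, $c$ are the walls of $i,j,k$ defined by $n_i,n_j,n_k$. In particular
$n_i\cdot e'>0$ and $n_k\cdot e<0$. Let $z_i,z_j,z_k$ be the heights belonging to $\la$, and $z_i',z_j',z_k'$ those belonging to $\la'$.

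We have $n_i\cdot\la'(z_j')>n_i\cdot\la'(z_i')\geq0$ and $n_j\cdot\la'(z_j')\geq0$, hence $n_k\cdot\la'(z_j')<0$. Thus
$\la'(z_j')\in V$, and $\det(\la'(z'_j),e')>0$: this says that $\la'$ is positive.

Similarly $n_k\cdot\la(z_j)>n_k\cdot\la(z_k)\geq0$ and $n_j\cdot\la(z_j)\geq0$, hence $n_i\cdot\la(z_j)<0$. Thus
$-\la(z_j)\in V$, and $\det(\la(z_j),e)=\det(e,-\la(z_j))>0$: also $\la$ is positive. Moreover
$n_i\cdot\la(z_i)\geq0>n_i\cdot\la(z_j)$ gives $n_i\cdot e<0$, so that $\vp<a$.

If instead $c<a$, the same argument applied to the mirror image shows that $\la$ and $\la'$ are both negative.
\end{proof}

{\em Proof of proposition \ref{two}.}

Otherwise we choose directions in three different components, and a first order transversal for each. List their arguments
increasingly as $\vp_r$, $r\in\ZZ$, with $\vp_{r+3}=\vp_r+2\pi$. Each gap $(\vp_r,\vp_{r+1})$ contains a non admissible direction.

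Call a gap short if its length is less than $\pi$. At least two of the three gaps are short, so by lemma \ref{gap} the three
first order transversals are all positive or all negative. After a reflection and a renumbering we may assume that they are
positive, and that the gaps with $r=1,2$ are short. For each short gap, lemma \ref{gap} gives indices $i_r<j_r$ and angles
$a_r<b_r$, which we choose periodically in $r$.

{\bf Claim: if the gaps $r$ and $r+1$ are short, then $\vp_{r+2}>a_r+\pi$.}

If not, we have both
$$a_r<\vp_{r+1}<a_{r+1}<a_r+\pi\qquad\text{and}\qquad a_{r+1}<\vp_{r+2}<b_r+\pi<a_{r+1}+\pi .$$
By lemma \ref{descent} the first chain gives $i_{r+1}<i_r$, and the second gives $j_r<i_{r+1}$. This contradicts $i_r<j_r$, and
proves the claim.

For $r=1$ we get $\vp_3>\vp_1+\pi$. So the third gap is short too, and the claim holds for all $r$. Applying it to $r+1$ we obtain
$$a_r<\vp_{r+1}<a_{r+1}<\vp_{r+3}-\pi=\vp_r+\pi<a_r+\pi .$$
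Now lemma \ref{descent} gives $i_{r+1}<i_r$ for every $r$, which is impossible since $i_{r+3}=i_r$. \qed

\medskip
We next compare admissible directions with the directions of actual transversals. For $v\in\RR^2$ and $\rho>0$ set
$$P_i(v):=\{x-zv\mid (x,z)\in K_i,\ |x|^2\leq|v|\},\qquad
A_G(\rho):=\Big\{e\in S^1\ \Big|\ \bigcap_{i\in G}P_i(\rho e)\neq\emptyset\Big\}.$$
Thus $u\in P_i(v)$ means that the line $u+zv$ meets $K_i$ at distance at most $|v|^{1/2}$ from $\ell$. The set $P_i(v)$ is non empty,
compact and convex, and $P_i(0)=\{0\}$. When $v$ ranges over a compact set, the pairs $(u,v)$ with $u\in P_i(v)$ form a compact set.

\begin{prop}\label{compare}
1) On any compact subset of $S^1\setminus\partial A_G$, the sets $A_G(\rho)$ and $A_G$ coincide for all small $\rho$.

2) Every $e\in S^1$ is interior to an arc $U$ such that, for all small $\rho$, the set $A_G(\rho)\cap U$ is an interval, possibly empty.
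\end{prop}

\begin{proof}
Consider sequences $\rho_m\to0$ and $e_m\to e$. We pass freely to subsequences, and begin with two observations.

a) Assume that $e_m\in A_G(\rho_m)$. Let $(x_i^m,z_i^m)\in K_i$, with $|x_i^m|^2\leq\rho_m$, be points on a line
$u_m+z\rho_me_m$. Then $z_i^m\to z_i^*\in I_i$. For every stress $n$ on $G$ we have
$$\rho_m\Big(\sum z_i^mn_i\Big)\cdot e_m=\sum n_i\cdot x_i^m\geq0 ,$$
hence $(\sum z_i^*n_i)\cdot e\geq0$. In particular $e\in A_G$.

b) Assume that $e_m\notin A_G(\rho_m)$. By lemma \ref{sep} there are relations $n^m$, of norm one, such that
\begin{equation}\label{cert}
\sum_i n_i^m\cdot(x_i-z_i\rho_me_m)>0\qquad\text{whenever } (x_i,z_i)\in K_i,\ |x_i|^2\leq\rho_m .
\end{equation}
They converge to a relation $n$, and we claim that $n$ is a stress. Fix $(x,z)\in K_i$. By convexity $K_i$ contains a point with first
coordinate $\rho_m^{2/3}x$, and for large $m$ this point is allowed in \eqref{cert}. Taking the other points on $\ell$, we get
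$\rho_m^{2/3}\,n_i^m\cdot x\geq-O(\rho_m)$, hence $n_i\cdot x\geq0$, as claimed. Taking instead all the points on $\ell$, we get
$w\cdot e\leq0$ for every $w\in Z_n$. Since $W_n\neq\emptyset$, it follows that $e$ lies in the closure of $W_n$, so it is not
an interior point of $A_G$.

Assertion 1) follows from a) and b) by compactness.

If 2) fails at $e$, there are $\rho_m\to0$ and directions $e_m^-,e_m,e_m^+$, in counterclockwise order and all tending to $e$, with
$e_m^\pm\in A_G(\rho_m)$ and $e_m\notin A_G(\rho_m)$. Apply b) to $e_m$, obtaining $n^m\to n$. Apply a) to $e_m^\pm$, obtaining points
of heights $z_i^{m,\pm}$, and insert these points in \eqref{cert}. The result is
$$w_m^\pm\cdot(e_m^\pm-e_m)>0,\qquad\text{where } w_m^\pm:=\sum_i z_i^{m,\pm}n_i^m .$$
The vectors $w_m^\pm$ tend to points $w^\pm\in Z_n$. If $\tau$ is the counterclockwise unit tangent to $S^1$ at $e$, we obtain
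$w^+\cdot\tau\geq0\geq w^-\cdot\tau$.

On the other hand $w^\pm\cdot e\geq0$ by a), and $w^\pm\cdot e\leq0$ by b). So $w^\pm$ are multiples of $\tau$, and the segment joining
them contains $0$. Then $0\in Z_n$, contradicting lemma \ref{nonflat}.
\end{proof}

The number eight comes from the next lemma. In a non compact $3$-manifold, open sets whose intersections have at most
two components, each acyclic, have Helly number at most $2\cdot4$. This is a case of the theorem of Colin de Verdi\`ere, Ginot and Goaoc
(\cite{cgg}), which extends results of Amenta (\cite{amenta}) and of Kalai and Meshulam (\cite{km}). Our intersections may have the
cohomology of a circle, so we give a direct proof. The passage to alternating classes on a space of pairs is adapted from \cite{km}.

\begin{lem}\label{helly}
Let $Y_1,\dots,Y_N$ be compact subsets of $S^1\times\RR^2$ whose fibres over $S^1$ are convex. For $G\neq\emptyset$ let $B_G\subset S^1$ be the
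projection of $Y_G:=\bigcap_{i\in G}Y_i$. Assume that

i) every $B_G$ has at most two connected components;

ii) the sets $G$ with $B_G=S^1$ form the nerve $\Sigma$ of a family of compact convex polyhedra in the plane.

If $\bigcap_i Y_i=\emptyset$, then $Y_G=\emptyset$ for some $G$ with $|G|\leq8$.
\end{lem}

\begin{proof}
The hypotheses pass to subfamilies. So we may assume that $Y_G\neq\emptyset$ for every proper subset $G$, and we have to exclude $N\geq9$.
The nerve of the $Y_i$ is then the sphere $S^{N-2}$. We use \v{C}ech cohomology with rational coefficients. By the nerve theorem,
$H^p(\Sigma)=0$ for $p\geq2$.

For $k=1,2$ let $X_k:=\bigcup_iY_i^k\subset(S^1\times\RR^2)^k$, where the exponent denotes a Cartesian power. Since $X_k$ is compact and embeds in
$\RR^6$, we have $H^p(X_k)=0$ for $p\geq6$. The finite closed covering of $X_k$ by the $Y_i^k$ gives a spectral sequence (\cite{god}, II.5.2)
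$$E_1^{p,q}=\bigoplus_{|G|=p+1}H^q(Y_G^k)\ \Longrightarrow\ H^{p+q}(X_k).$$
The map $Y_G^k\to B_G^k$ has convex fibres, so it induces an isomorphism in cohomology by the Vietoris--Begle theorem. For $q>0$ it follows
that $H^q(Y_G^k)$ is the pull back of $H^q((S^1)^k)$ if $G\in\Sigma$, and is zero otherwise. Hence
$$E_2^{p,q}=H^p(\Sigma)\otimes H^q((S^1)^k)\qquad(q>0),$$
and these groups vanish when $p+q>3$. Therefore $E_2^{p,0}=H^p(X_k)=0$ for $p\geq6$.

Set $\sH_G:=H^0(Y_G)$, so that $H^0(Y_G^2)=\sH_G\otimes\sH_G$. We have shown that the coefficient systems $\sH$ and $\sH\otimes\sH$ on the
nerve $S^{N-2}$ have no cohomology in degrees $\geq6$. The same is then true for the direct summand $\Lambda^2\sH$ of $\sH\otimes\sH$.

By i), on each simplex of the nerve $\sH_G$ has dimension $1$ or $2$. So $f\mapsto1\wedge f$ defines an exact sequence of coefficient systems
$$0\to\QQ\to\sH\to\Lambda^2\sH\to0 .$$
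Its long exact sequence gives $H^p(S^{N-2})=0$ for $p\geq7$, which is false if $N\geq9$.
\end{proof}

{\em Proof of theorem \ref{eight}, part II.}

By proposition \ref{two} the set $E:=\bigcup_G\partial A_G$ is finite. Choose small pairwise disjoint closed arcs $U_e$, centred at the points
$e\in E$, and a number $\rho_0>0$, so that for all $G$ and all $\rho\leq\rho_0$:

(A) each $A_G(\rho)\cap U_e$ is an interval;

(B) $A_G(\rho)$ coincides with $A_G$ outside the interiors of the arcs $U_e$ with $e\in\partial A_G$.

This is possible by proposition \ref{compare}.

Suppose that, for some closed arc or point $U$, the set $A_F(\rho)\cap U$ is a non empty interval for all $\rho\in(0,\rho_1]$. The compact set
$$\Big\{(u,v)\ \Big|\ v\in[0,\rho_1]\cdot U,\ u\in\bigcap_iP_i(v)\Big\}\subset T(F)$$
is mapped by $|v|$ onto $[0,\rho_1]$. The fibre over $0$ is $\{\ell\}$, and every other fibre is connected, since it maps onto an interval with convex
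fibres. So the set is connected, contrary to the hypothesis that $F$ locks $\ell$.

This has two consequences. First, $A_F$ has no interior point, by proposition \ref{compare}, 1); hence $A_F=\partial A_F\subset E$. Second, by (A),
for each $e\in A_F$ there are arbitrarily small numbers $\rho_e>0$ with $A_F(\rho_e)\cap U_e=\emptyset$.

Given $\epsilon\in(0,\rho_0]$, we can therefore choose a continuous function $\rho\colon S^1\to(0,\epsilon]$ which is constant on each $U_e$, and whose
value on $U_e$ is such a number $\rho_e$ when $e\in A_F$. Define
$$\Gamma_\epsilon:=\{\rho(e)e\mid e\in S^1\},\qquad Y_i:=\{(e,u)\in S^1\times\RR^2\mid u\in P_i(\rho(e)e)\}.$$
In the notation of lemma \ref{helly} we have $B_G=\{e\mid e\in A_G(\rho(e))\}$, and by construction $B_F=\emptyset$. We check the two hypotheses of the lemma.

By (B), and since the arcs $U_e$ are disjoint, $B_G=S^1$ if and only if $A_G=S^1$. So ii) follows from lemma \ref{extreme}, 2).

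For i), assume that $A_G\neq S^1$. Given a component $J$ of $A_G$, let $J^+$ be the union of $J$ with the arcs $U_e$ centred at its end points.
By (B), the sets $J^+$ cover $B_G$. If $J$ is a point, $B_G\cap J^+$ is an interval by (A). If $J$ is an arc, then by (B) the set $B_G$ contains the
closed arc of $J$ lying between the two arcs $U_e$. By (A) it meets each of these in an interval, which contains an end point of that closed arc.
In both cases $B_G\cap J^+$ is connected or empty, and i) follows from proposition \ref{two}.

We conclude that there is a subfamily $M_\epsilon$, with at most eight members, such that $B_{M_\epsilon}=\emptyset$. \qed

\medskip
{\em Proof of theorem \ref{eight}, part III.}

There are only finitely many subfamilies, so $M_\epsilon$ is a fixed subfamily $M$ along some sequence $\epsilon\to0$. We show that $M$ locks $\ell$.

By proposition \ref{compare}, 1), an interior point of $A_M$ would belong to $B_M$ for small $\epsilon$. So $A_M$ has empty interior, and
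$\bigcap_{i\in M}C_i=\{0\}$ by lemma \ref{extreme}, 1).

It follows that there is a constant $\kappa$ such that $|u|\leq \kappa|v|$ for all $(u,v)\in T(M)$. Indeed, a transversal satisfies $u+z_iv\in C_i$ for
suitable bounded heights $z_i$. If $|v|/|u|$ tended to $0$ along a sequence, a limit point of $u/|u|$ would be a unit vector in all the $C_i$, $i\in M$.

Hence a transversal of $M$ meets the sets at points with $|x|=O(|v|)$, and for small $v$ it satisfies $u\in\bigcap_{i\in M}P_i(v)$. So for small
$\epsilon$ in our sequence no transversal of $M$ has $v\in\Gamma_\epsilon$. On the component of $\ell$ in $T(M)$ the vector $v$ must then stay
inside all these curves. Thus $v=0$ on this component, and consequently $u=0$. \qed

\section{Examples on a hyperbolic paraboloid}

In this section the coordinates of $\RR^3$ are $(x,y,z)$. We place convex bodies along the hyperbolic paraboloid $x+yz=0$. The use of this surface to control
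transversals goes back at least to \cite{hm}, see also \cite{acgr}. The following fact is classical.

\begin{lem}\label{alt}
Let $Q$ be a real polynomial of degree at most $k$, and let $z_1<\dots<z_{k+2}$. If $(-1)^iQ(z_i)\geq0$ for all $i$, then $Q=0$.
\end{lem}

\begin{proof}
The divided difference $\sum_iQ(z_i)/\prod_{j\neq i}(z_i-z_j)$ is zero, and no two of its terms have opposite signs. So all the $Q(z_i)$ vanish.
\end{proof}

We write a non horizontal line as
$$x(z)=q_0+(q_1-t)z,\qquad y(z)=t+q_2z .$$
The restriction of $x+yz$ to it is $Q(z)=q_0+q_1z+q_2z^2$, and we use $(Q,t)$ as coordinates on the space of lines. The lines
$\ell_t:=(0,t)$ form the ruling of the paraboloid which contains $\ell=\ell_0$.

Let $\chi_i$ be functions of class $C^2$ with $\chi_i(0)=0$, and let $0<r\leq\frac13$. For $i=1,2,\dots$ set $\sigma_i:=(-1)^i$, $o_i:=(0,0,i)$, and
$$\Phi_i:=\sigma_i(x+yz)-(z-i+\sigma_iy)^2-\chi_i(y),\qquad K_i:=\{p\mid\Phi_i(p)\geq0,\ |p-o_i|\leq r\}.$$
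With $\zeta:=z-i$ we have
$$\Phi_i=\sigma_i(x+iy)-\big(y^2+\sigma_iy\zeta+\zeta^2+\chi_i(y)\big).$$
The last bracket has positive definite Hessian in $(y,\zeta)$ wherever $|\chi_i''|\leq1$. If this inequality holds on $[-r,r]$, the $K_i$ are
therefore pairwise disjoint strictly convex bodies, and $K_i\cap\ell=\{o_i\}$.

\subsection{The bound eight is attained}

\begin{prop}\label{sharp}
There are eight disjoint semialgebraic strictly convex bodies in $\RR^3$ which pin $\ell$, and no seven of which lock $\ell$.
\end{prop}

\begin{proof}
Divide the indices into the quadruples $\{1,2,3,4\}$ and $\{5,6,7,8\}$. For each index $a$, let $R_a$ be the polynomial of degree at most $2$ with
$\sigma_iR_a(i)=2$ for the three other indices $i$ in the quadruple of $a$. Choose $b>\max_{a,j}|R_a(j)|$, where $1\le a,j\le 8$, and set
$$\chi(y):=\begin{cases}y^3&\text{for } y\geq0,\\ by^3&\text{for } y\leq0,\end{cases}\qquad
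\chi_i(y):=\begin{cases}\chi(y)&\text{for } i\leq4,\\ \chi(-y)&\text{for } i\geq5.\end{cases}$$
Take $r$ so small that $|\chi''|\leq1$ on $[-r,r]$.

Suppose that transversals $(Q,t)\neq(0,0)$ of $K_1,\dots,K_8$ tend to $\ell$. They meet $K_i$ at heights $z_i\to i$, where
\begin{equation}\label{meet}
\sigma_iQ(z_i)\geq\chi_i(y(z_i))\geq-O\big((|Q|+|t|)^3\big).
\end{equation}
By lemma \ref{alt} and compactness there is a constant $c>0$ with $\min_{i\leq4}\sigma_iQ(z_i)\leq-c|Q|$. Hence $|Q|=O(|t|^3)$. So $t\neq0$, and
every $y(z_i)$ has the sign of $t$. Then \eqref{meet} gives $\sigma_iQ(z_i)>0$ on the whole first quadruple if $t>0$, and on the whole second quadruple
if $t<0$. This contradicts lemma \ref{alt}, so the eight bodies pin $\ell$.

Now remove $K_a$, with $a\leq4$, and consider the line $(t^3R_a,t)$ for small $t>0$. It has a point, at distance $O(t)$ from $o_j$, where
$z-j+\sigma_jy=0$. At this point $y=t+O(t^3)$, hence
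$$\Phi_j=t^3\big(2-1+o(1)\big)\ \text{ for } j\leq4,\ j\neq a,\qquad \Phi_j=t^3\big(\sigma_jR_a(j)+b+o(1)\big)\ \text{ for } j\geq5 .$$
These values are positive, so we have a path of transversals of the other seven bodies starting at $\ell$. For $a\geq5$ we use in the same way the lines
$(|t|^3R_a,t)$ with $t<0$.
\end{proof}

\subsection{Minimal pinnings of every size}

\begin{theo}\label{smooth}
For every $N\geq4$ there is a minimal pinning of a line in $\RR^3$ by $N$ disjoint convex bodies whose boundaries are of class $C^\infty$ and have
everywhere positive Gaussian curvature.
\end{theo}

\begin{proof}
For $1\leq i\leq N$ consider the compact set
$$S_i:=\{0\}\cup\{2^{-k}\mid k\geq1,\ k\not\equiv i \ (\mathrm{mod}\ N)\}.$$
Choose a $C^\infty$ function $\chi_i\geq0$, constant outside a bounded interval, whose zero set is $S_i$. Multiplying it by a small constant, we may assume
that $|\chi_i''|\leq1$. Let $K_i$ be the corresponding body, with $r=\frac13$.

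A transversal $(Q,t)$ of all the $K_i$ satisfies $\sigma_iQ(z_i)\geq\chi_i(y(z_i))\geq0$ at heights $z_1<\dots<z_N$. By lemma \ref{alt} we have $Q=0$.
Then $\chi_i(t)=0$ for all $i$, that is, $t\in\bigcap S_i=\{0\}$. So $\ell$ is the only transversal.

On the other hand, for $t\in S_j$ the function $\Phi_j$ vanishes at the point of $\ell_t$ of height $j-\sigma_jt$, and this point tends to $o_j$ as $t\to0$.
Hence the lines $\ell_t$ with $t=2^{-k}$, for large $k\equiv i$ (mod $N$), meet all the $K_j$ with $j\neq i$. They tend to $\ell$, so the pinning is minimal.

Both arguments remain valid if $K_i$ is replaced by a convex body $K_i'\subset K_i$ which coincides with $K_i$ near $o_i$. It remains to find a smooth one.
The functions
$$f:=e^{-\Phi_i}-1,\qquad g:=|p-o_i|^2-r^2$$
have positive definite Hessians. For $f$ this holds because its Hessian is $e^{-\Phi_i}(d\Phi_i\otimes d\Phi_i-D^2\Phi_i)$, where $-D^2\Phi_i$ is positive semidefinite
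with kernel spanned by $\partial_x$, and $\partial_x\Phi_i\neq0$.

Let $\mu$ be the convolution of $\max\colon\RR^2\to\RR$ with an even mollifier of small support. It is smooth and convex, its partial derivatives are non negative with
sum $1$, and $\mu\geq\max$, with equality outside a thin neighbourhood of the diagonal. So $\mu(f,g)$ has positive definite Hessian, and coincides with $f$ near $o_i$.
In particular it takes negative values, hence $0$ is a regular value. The body $K_i':=\{\mu(f,g)\leq0\}$ has the required properties.
\end{proof}

\begin{rem}
In this example the transversals of $K_1,\dots,K_4$ form a countable set. So these four bodies lock $\ell$, in agreement with theorem \ref{eight},
although all $N$ are needed to pin it.
\end{rem}

\section{Polytopes in higher dimension}

In the previous section four bodies confined the transversals to a curve through $\ell$, along which there are only two ways of leaving $\ell$. For $d\geq4$
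the same device confines them to a surface. There is then a whole circle of ways of leaving $\ell$, and we can arrange that each further polytope
forbids only a short piece of it.

\begin{theo}\label{high}
Let $d\geq4$ and $N\geq3$. There is a finite family of disjoint $d$-dimensional convex polytopes in $\RR^d$, each meeting $\ell$ in a single point,
which pins $\ell$ and in which every subfamily locking $\ell$ has at least $N$ members.

In particular, minimal pinnings by disjoint polytopes in $\RR^d$ can be arbitrarily large.
\end{theo}

\begin{proof}
For $h\in\ZZ$ and $m,c\in\RR^{d-1}$ with $m\neq0$, let $P(h,m,c)$ be the intersection of the wedge
$$|z-h-c\cdot x|\leq m\cdot x$$
with the cube of side $\frac23$ centred at $(0,h)$. It is a $d$-dimensional polytope which meets $\ell$ only at $(0,h)$. Polytopes with different $h$ are disjoint.

Let $\la(z)=u+zv$ be near $\ell$. Then
$$z-h-c\cdot\la(z)=(1-c\cdot v)(z-z^*),\qquad z^*:=h+\frac{c\cdot\la(h)}{1-c\cdot v}.$$
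Since $|m\cdot v|<1-c\cdot v$, the function $m\cdot\la(z)-(1-c\cdot v)|z-z^*|$ has its maximum at $z^*$, and the point $(\la(z^*),z^*)$ lies in the cube.
So $\la$ meets $P(h,m,c)$ if and only if $m\cdot\la(z^*)\geq0$, that is,
\begin{equation}\label{wedge}
(1-c\cdot v)\,\big(m\cdot\la(h)\big)+\big(c\cdot\la(h)\big)\,(m\cdot v)\geq0 .
\end{equation}

Set $m(z):=(1,z,z^2,0,\dots,0)$. We take first the five polytopes $P(h,(-1)^hm(h),0)$ with $-5\leq h\leq-1$. For each coordinate vector $e_j$ with $4\leq j\leq d-1$
we add three polytopes $P(h,(-1)^he_j,0)$, at three consecutive negative heights not used before.

By \eqref{wedge} and lemma \ref{alt}, a line $\la$ near $\ell$ meets all these polytopes if and only if the cubic polynomial $m(z)\cdot\la(z)$ and the affine functions
$e_j\cdot\la(z)$ vanish identically. This means that
$$\la(z)=\la_{\alpha,\beta}(z):=(\alpha z,\ \beta z-\alpha,\ -\beta,\ 0,\dots,0)\qquad\text{for some }(\alpha,\beta)\in\RR^2 .$$

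Next we add polytopes $P_h:=P(h,m(h),c_h)$ for $1\leq h\leq N$. For the line $\la_{\alpha,\beta}$, condition \eqref{wedge} becomes
$$L_h(\alpha,\beta)\,(\alpha+h\beta)\geq0,\qquad L_h(\alpha,\beta):=c_h\cdot\la_{\alpha,\beta}(h).$$
The map $(\alpha,\beta)\mapsto\la_{\alpha,\beta}(h)$ is injective, so by the choice of $c_h$ we can make $L_h$ any linear form.

Let $r_h\in\PP^1(\RR)$ be the zero of $\alpha+h\beta$. The points $r_1,\dots,r_N$ are in cyclic order, and we read their indices modulo $N$. Choose a point $s_h$ strictly between
the consecutive points $r_{h+1}$ and $r_{h+2}$. Choose $L_h$ vanishing at $s_h$, with the sign for which $L_h\cdot(\alpha+h\beta)$ is negative exactly on the open arc
$\gamma_h$ going from $r_h$ through $r_{h+1}$ to $s_h$.

For small $(\alpha,\beta)\neq(0,0)$, the line $\la_{\alpha,\beta}$ then misses $P_h$ if and only if $(\alpha:\beta)\in\gamma_h$. The arcs $\gamma_h$ cover $\PP^1(\RR)$, so the
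whole family pins $\ell$.

But $\gamma_h$ is the only one of these arcs which contains $r_{h+1}$. Hence the lines $\la_{\alpha,\beta}$ near $\ell$ with $(\alpha:\beta)=r_{h+1}$ form, together with $\ell$, a path of
transversals of all the polytopes other than $P_h$. So a subfamily which locks $\ell$ contains all of $P_1,\dots,P_N$.
\end{proof}

\end{document}
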